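\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\homeo}{Homeo}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mesh}{mesh}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HT}{\mathcal{H}_{\mathbf{T}}}
\newcommand{\HTT}{\mathcal{H}_{\mathbf{T}^*}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\all}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{A short proof of Hochman's genericity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochman proved that a generic totally transitive homeomorphism of the Cantor set is minimal, uniquely ergodic, of zero entropy, strongly mixing, disjoint from a prescribed totally transitive system, and has minimal self-joinings. We give a short, self-contained proof. A generic homeomorphism has two-column towers labelled by the words $b^{\ell-1}a^{M}$ and $b^{\ell-1}a^{M+\ell^2}$, where $a$ and $b$ have lengths $\ell$ and $\ell+1$, and all the properties can be read off from these two words. In particular, strong mixing and minimal self-joinings come from the same lemma.

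The proof takes place in the homeomorphism group and does not use the correspondence with the shift-space model. We add short proofs of that correspondence and of the genericity of the universal odometer among transitive systems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Genericity}

A property of the points of a Polish space is \emph{generic} if it holds on a dense $G_\delta$. For measure-preserving transformations, weak mixing is generic (Halmos \cite{Hal}) while strong mixing holds only on a meagre set (Rohlin \cite{Roh}).

A topological counterpart of this setting is the group $\HH=\homeo(K)$ of homeomorphisms of the Cantor set $K$, with the topology of uniform convergence. Kechris and Rosendal \cite{KR} showed that $\HH$ has a residual conjugacy class, so to see a variety of behavior one has to pass to subspaces. This was done by Hochman \cite{Hoch}. The three theorems below are his, and our purpose is to simplify their proofs.

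\subsection{Homeomorphisms of the Cantor Set}

Write $\HT$ and $\HTT$ for the sets of transitive and of totally transitive elements of $\HH$. In the first there is still only one typical system.

\begin{thm}\label{thm:trans}
$\HT$ is Polish, and its generic element is isomorphic to the universal odometer.
\end{thm}

The main theorem concerns the second.

\begin{thm}\label{thm:main}
$\HTT$ is Polish, and:
\begin{enumerate}
\item\label{it:rohlin} If $S\in\HH$ has no periodic points, then every element of $\HTT$ is a limit of conjugates of $S$.
\item\label{it:min} A generic $T\in\HTT$ is minimal, uniquely ergodic and of zero entropy.
\item\label{it:disj} Given a totally transitive system $(X,S)$ on any compact metric space, a generic $T\in\HTT$ is disjoint from it.
\item\label{it:wm} The weakly mixing elements of $\HTT$ form a dense $G_\delta$.
\item\label{it:sm} A generic $T\in\HTT$ is strongly mixing.
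\item\label{it:msj} A generic $T\in\HTT$ has minimal self-joinings, and is prime and semi-simple.
\end{enumerate}
\end{thm}

The proof in \cite{Hoch} first moves the problem to the space of subshifts over the Hilbert cube. There it develops approximation by pseudo-orbits, unique parsing, and retractions onto symbolic systems. Parts (\ref{it:disj}), (\ref{it:sm}) and (\ref{it:msj}) then each receive their own construction and their own perturbation argument, and the last relies on a lemma of Weiss \cite{Wei} about approximately random sets.

We stay in $\HH$ and make one construction. Having a clopen tower with prescribed labels is automatically an open condition, so no parsing or perturbation is needed. We label two columns by
\[
b^{\ell-1}a^{M}\qquad\text{and}\qquad b^{\ell-1}a^{M+\ell^2},
\]
where $a,b$ have lengths $\ell,\ell+1$ and $M$ is large. Itineraries are then periodic apart from rare interruptions, and this gives (\ref{it:min}) and (\ref{it:disj}). Sliding the $b$'s of one itinerary along the $a$'s of another shows that two points which never visit a given nonempty clopen set together lie on the same orbit, \emph{a bounded number of steps apart} (proposition \ref{prop:key}). Being on the same orbit gives (\ref{it:msj}), and the bound gives (\ref{it:sm}) and (\ref{it:wm}). Only textbook facts are quoted.

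Several ingredients come from earlier work. Lemma \ref{lem:tower} is a clopen form of Alpern's multiple Rohlin tower \cite{Alp}, obtained from Krieger's marker argument \cite{Kri}. Our proof of (\ref{it:rohlin}) is in substance Hochman's, carried out directly on the Cantor set as in Shimomura \cite{Shi} and Akin \cite{Akin}. The use of long periodic stretches for disjointness is also from \cite{Hoch}, as is the plan for (\ref{it:msj}): two itineraries are shown to be either translates or well mixed, and the translation is shown to stabilize. Blocks whose lengths differ by one are a familiar device in constructions of doubly minimal systems; see King \cite{King}, Oprocha \cite{Opr} and the account in \cite{BDP}. Pavlov and Schmieding \cite{PS} proved versions of (\ref{it:min}) and (\ref{it:sm}) for subshifts on finite alphabets, and showed that topological rank two is generic there. Flores-Concha \cite{FC} obtained (\ref{it:min}) and generic weak mixing for subsystems of Smale spaces. What we add is the single explicit pair of words, and the derivation of the whole theorem from it.

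\subsection{The Shift-Space Model}

Let $Q=[0,1]^{\N}$, let $\sigma$ be the shift on $Q^{\Z}$, and let $\all$ be the space of subsystems of $(Q^{\Z},\sigma)$ with the Hausdorff metric. For a dynamical property $\mathbf P$, that is, an isomorphism-invariant class of systems, let $\HH_{\mathbf P}$ and $\all_{\mathbf P}$ be the corresponding subsets of $\HH$ and $\all$. Hochman's analogue of the Glasner--King correspondence \cite{GK} is no longer needed for theorem \ref{thm:main}, but it too has a short proof.

\begin{thm}\label{thm:corr}
Assume that $\HH_{\mathbf P}$ and $\all_{\mathbf P}$ are $G_\delta$ sets and that Cantor systems are dense in $\all_{\mathbf P}$. Then a dynamical property $\mathbf Q\subseteq\mathbf P$ is generic in $\HH_{\mathbf P}$ exactly when it is generic in $\all_{\mathbf P}$. If $\mathbf Q$ consists of Cantor systems, the same holds with ``dense'' in place of ``generic''.
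\end{thm}

The proof in \cite{Hoch} (see also \cite[Appendix C]{FKSV}) selects, continuously, one parametrization for each member of a residual family of Cantor sets. We use all parametrizations at once, so there is nothing to select.

\subsection{Organization and Notation}

Section \ref{sec:defs} contains definitions and section \ref{sec:approx} two lemmas on towers. Section \ref{sec:trans} proves theorem \ref{thm:trans}. Parts (\ref{it:rohlin}) and (\ref{it:min}) of theorem \ref{thm:main} are proved in section \ref{sec:ttrans}, part (\ref{it:disj}) in section \ref{sec:disj}, and the rest in section \ref{sec:mix}. Section \ref{sec:corr} proves theorem \ref{thm:corr}. Sections \ref{sec:trans} and \ref{sec:corr} are not used in the proof of the main theorem.

\begin{center}
\begin{tabular}{c|l}
$P$ & A partition of $K$ into nonempty clopen sets.\\ \hline
$|w|,\ w(i)$ & The length of a word and its $i$-th letter, $0\le i<|w|$.\\ \hline
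$a,b$ & A matched pair of words, of lengths $\ell,\ell+1$ (section \ref{sub:words}).\\ \hline
$u,v$ & The labels of the two columns, of lengths $p,q$ (section \ref{sub:words}).\\ \hline
$\G_M$ & The residual set defined in section \ref{sub:rohlin}.
\end{tabular}
\end{center}

\section{Definitions}\label{sec:defs}

\subsection{Dynamical Systems}

A \emph{system} $(X,T)$ consists of a nonempty compact metric space and a homeomorphism of it. Orbits are two-sided unless called forward. The system is \emph{transitive} if some forward orbit is dense. Equivalently, for all nonempty open $U,V$ there is an $n\ge1$ with $T^nU\cap V\ne\emptyset$; in this case the points with dense forward orbit form a dense $G_\delta$ \cite[Section 5.2]{Wal}.

The system is \emph{totally transitive} if $T^k$ is transitive for all $k\geq1$. A continuous map $f$ from $X$ to a metric space which satisfies $f\circ T^k=f$ for some $k\ne0$ is then constant.

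The system is \emph{weakly mixing} if $T\times T$ is transitive, and \emph{strongly mixing} if for all nonempty open $U,V$ we have $U\cap T^{-n}V\ne\emptyset$ whenever $|n|$ is large. An infinite system has \emph{minimal self-joinings}, or is \emph{doubly minimal}, if $(x,y)$ has a dense orbit in $X\times X$ whenever $y$ is not on the orbit of $x$. A system is \emph{prime} if each of its factor maps is injective or constant. Two systems are \emph{disjoint} \cite{Fur} if no proper closed invariant subset of their product projects onto both of them. (In \cite{Hoch} this is required only of subsets having a dense orbit.)

\subsection{The Topology of $\HH$}\label{sub:top}

The group $\HH$ is Polish. For a clopen set $C$ the map $T\mapsto TC$ is locally constant, since $SC=TC$ once $\max_x d(Sx,Tx)$ is less than the distance from $TC$ to its complement. Hence $T\mapsto T^nC$ is locally constant for every $n$.

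Consequently, for $k\geq 1$ and nonempty clopen sets $U,V,U',V'$, each of the conditions
\[
\exists n\ge1:\ T^{kn}U\cap V\neq\emptyset,
\qquad\qquad
\exists n\ge1:\ T^{n}U\cap V\neq\emptyset\ \text{ and }\ T^nU'\cap V'\ne\emptyset
\]
is open. There are countably many clopen sets, so transitivity, total transitivity and weak mixing define $G_\delta$ subsets of $\HH$. In particular $\HT$ and $\HTT$ are Polish.

\subsection{Names, Loops and Towers}

A \emph{partition} $P$ is a finite partition of $K$ into nonempty clopen sets, called \emph{atoms}. Its \emph{mesh} is the largest diameter of an atom. A given clopen set is a union of atoms of $P$ once the mesh is small enough. We use the atoms as letters. The \emph{$P$-name} of $x$ under $T$ is the bi-infinite word whose letter at time $t$ is the atom containing $T^tx$.

A word $w$ over $P$ is a \emph{$T$-loop} if $T(w(i))\cap w(i+1)\ne\emptyset$ for all $i$, with indices taken modulo $|w|$. A concatenation of $T$-loops with the same first letter is a $T$-loop. If $T$ is transitive, there is a $T$-loop containing every atom: follow a dense forward orbit until it has seen all atoms and is about to re-enter the first.

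A \emph{tower} for $T$ with heights $h_1,\dots,h_r$ consists of nonempty clopen \emph{bases} $B_1,\dots,B_r$ such that the \emph{levels} $T^iB_j$, $0\le i<h_j$, partition $K$. We say that $T$ is \emph{built from} words $w_1,\dots,w_r$ over $P$ if it has a tower with heights $|w_1|,\dots,|w_r|$ such that
\[
T^iB_j\subseteq w_j(i)\qquad(1\le j\le r,\ \ 0\le i<|w_j|).
\]
By section \ref{sub:top} this is an open condition on $T$, since the same bases work for all nearby homeomorphisms.

The \emph{markers} of $x$ are the times $t\in\Z$ at which $T^tx$ lies in a base. As $T$ is injective, it sends the top levels into the union of the bases. So if $T$ is built from $w_1,\dots,w_r$, the markers of $x$ cut its $P$-name into copies of these words.

\section{Approximation by towers}\label{sec:approx}

Any tower of the right heights can be given prescribed labels.

\begin{lem}\label{lem:label}
Let $w_1,\dots,w_r$ be $T$-loops over $P$ with the same first letter, which between them contain every atom. If $S\in\HH$ has a tower with heights $|w_1|,\dots,|w_r|$, then some conjugate $S'$ of $S$ is built from $w_1,\dots,w_r$ and satisfies
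\[
\max_x d(S'x,Tx)\le \mesh P+\mesh TP .
\]
\end{lem}

Note that for fixed $T$ the right-hand side tends to $0$ with $\mesh P$.

\begin{proof}
For $A\in P$ let $\widehat A$ be the union of the levels $S^iB_j$ with $w_j(i)=A$. These sets are nonempty and clopen, and they partition $K$. All nonempty clopen subsets of $K$ are homeomorphic, so there is a $g\in\HH$ with $g\widehat A=A$ for every $A$. Then $S'=gSg^{-1}$ is built from the $w_j$, with bases $gB_j$.

If $x$ and $S'x$ lie in the atoms $A$ and $A'$, then $AA'$ occurs in a concatenation of the $w_j$. Hence $TA\cap A'\neq\emptyset$, and $d(S'x,Tx)\le\diam A'+\diam TA$.
\end{proof}

\begin{lem}\label{lem:tower}
If $S\in\HH$ has no periodic points and $p,q$ are coprime positive integers, then $S$ has a tower with heights $p,q$.
\end{lem}

\begin{proof}
Choose $N$ so that every integer $\ge N$ has the form $ip+jq$ with $i,j\ge1$. Call a set $E$ \emph{sparse} if $E\cap S^tE=\emptyset$ for $0<|t|<N$. Every point has a sparse clopen neighborhood, so finitely many sparse clopen sets $E_1,\dots,E_r$ cover $K$. Put
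\[
F_0=\emptyset,\qquad F_k=F_{k-1}\cup\Big(E_k\setminus\bigcup_{|t|<N}S^tF_{k-1}\Big).
\]
By induction each $F_k$ is sparse and clopen, and $E_k\subseteq\bigcup_{|t|<N}S^tF_k$. Thus every orbit visits $F_r$ with gaps between $N$ and $2N$. Splitting $F_r$ according to the first return time gives a tower with all heights at least $N$. Cut each of its columns into pieces of heights $p$ and $q$, using both heights. Let $B_1$ be the union of the bottom levels of the pieces of height $p$, and $B_2$ the same for $q$.
\end{proof}

\section{The Space of Transitive Systems}\label{sec:trans}

Towers with one column already give theorem \ref{thm:trans}. The \emph{universal odometer} is the map $x\mapsto x+1$ on $\varprojlim\Z/m\Z$, where the positive integers $m$ are ordered by divisibility. It is a minimal Cantor system and has one-column towers of all heights.

\begin{proof}[Proof of theorem \ref{thm:trans}]
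Let $\mathcal U_n$ be the open set of $T\in\HT$ which are built from a single word, of length divisible by $n$, over a partition of mesh $<1/n$. Given $T\in\HT$, take a fine partition and a $T$-loop $c$ containing every atom, and apply lemma \ref{lem:label} to $c^n$ and the universal odometer. This shows that $\mathcal U_n$ is dense.

Let $T\in\bigcap_n\mathcal U_n$. Then $T$ has a factor map $\pi_m$ onto each cycle $\Z/m\Z$. By transitivity $\pi_m$ is unique up to an additive constant, which we fix by making all $\pi_m$ vanish at one chosen point. The $\pi_m$ are then compatible, and define a continuous equivariant map into the universal odometer. It is injective because the towers have arbitrarily small levels, and onto because the odometer is minimal.
\end{proof}

\section{The Space of Totally Transitive Systems}\label{sec:ttrans}

\subsection{The Two Words}\label{sub:words}

Words $a,b$ over $P$ form a \emph{matched pair} if $|a|=\ell\ge2$, $|b|=\ell+1$, and they have a common prefix which contains every atom of $P$.

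\begin{lem}\label{lem:pair}
If $T\in\HTT$, then over every partition there is a matched pair of $T$-loops.
\end{lem}

\begin{proof}
Let $c$ be a $T$-loop containing every atom, with length $r$ and first letter $A$. Since $T^r$ is transitive, $T^{rs}(TA)\cap A\neq\emptyset$ for some $s\ge1$. So there is a $T$-loop $e$ of length $rs+1$ with first letter $A$. Take $a=c^{s+1}$ and $b=ce$.
\end{proof}

Fix a function $M:\N\to\N$ with $M(\ell)\ge2\ell^2$. Except in section \ref{sec:disj}, the choice $M(\ell)=2\ell^2$ will do. Given a matched pair, abbreviate $M(\ell)$ to $M$ and put
\begin{equation}\label{eq:words}
u=b^{\ell-1}a^{M},\qquad v=b^{\ell-1}a^{M+\ell^2}.
\end{equation}
The lengths of these words are
\[
p=\ell^2-1+M\ell,\qquad q=p+\ell^3 .
\]
They are coprime, because $p\equiv-1 \pmod \ell$ and $q-p$ is a power of $\ell$.

We call a partition $P$ \emph{good} for $T$ if $T$ is built from the words \eqref{eq:words} for some matched pair over $P$. Whenever we take a good partition, the letters $a,b,\ell,u,v,p,q$ and the markers refer to one such pair and tower. Since $p\ge\ell\ge|P|$, both $\ell$ and $p$ tend to infinity as the mesh tends to $0$.

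\subsection{The Rohlin Property}\label{sub:rohlin}

The next proposition contains theorem \ref{thm:main}(\ref{it:rohlin}).

\begin{prop}\label{prop:dense}
Let $T\in\HTT$, let $S\in\HH$ have no periodic points, and let $\varepsilon>0$. Then some conjugate of $S$ is uniformly within $\varepsilon$ of $T$ and has a good partition of mesh $<\varepsilon$.
\end{prop}

\begin{proof}
Choose $P$ with $\mesh P+\mesh TP<\varepsilon$, and a matched pair of $T$-loops over $P$. Then $u,v$ are $T$-loops with the same first letter, and they contain every atom. By lemma \ref{lem:tower}, $S$ has a tower with heights $p,q$. Apply lemma \ref{lem:label}.
\end{proof}

Define
\[
\G_M=\{T\in\HTT\,:\,T\text{ has good partitions of arbitrarily small mesh}\}.
\]

\begin{cor}\label{cor:generic}
$\G_M$ is a dense $G_\delta$ in $\HTT$.
\end{cor}

\begin{proof}
Having a good partition of mesh $<1/n$ is an open condition. By proposition \ref{prop:dense} it is also dense in $\HTT$, provided that some $S\in\HTT$ has no periodic points, and then Baire's theorem applies.

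A Sturmian system is such an $S$. Indeed, an irrational rotation by $\theta$ acts on the countable atomless Boolean algebra generated by the arcs $[i\theta,j\theta)$ of $\mathbb R/\Z$, and hence on its Stone space, which is a Cantor set. For each $k\geq1$, finitely many translates of any arc by multiples of $k\theta$ cover the circle, so all powers $S^k$ of this homeomorphism are minimal.
\end{proof}

There will be no further approximation. It remains to read off the properties of a fixed $T\in\G_M$.

\subsection{Minimality, Unique Ergodicity and Entropy}

\begin{prop}\label{prop:min}
Every $T\in\G_M$ is minimal, uniquely ergodic and of zero entropy.
\end{prop}

\begin{proof}
If $P$ is good, every $P$-name contains $a$, so every orbit meets every atom. Hence $T$ is minimal.

Let $C$ be clopen, and let $P$ be a good partition such that $C$ is a union of atoms. Write $f(w)$ for the proportion of letters of $w$ that are contained in $C$. Both $f(u)$ and $f(v)$ are within $\ell^2/p<1/\ell$ of $f(a)$. For an invariant probability measure $\mu$,
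\[
\mu(C)=p\mu(B_1)f(u)+q\mu(B_2)f(v),\qquad p\mu(B_1)+q\mu(B_2)=1,
\]
where $B_1,B_2$ are the bases. So $|\mu(C)-f(a)|<1/\ell$. Since $\ell$ can be arbitrarily large, all invariant measures agree on $C$. Hence $T$ is uniquely ergodic.

Let $P_0$ be any partition and $P$ a good partition refining it. The $P$-name of $x$ on $[0,n)$ is determined by the level containing $x$ and by the choice of $u$ or $v$ at each of at most $n/p+1$ markers. This leaves at most $(p+q)2^{n/p+1}$ possibilities, so the entropy of $T$ relative to $P_0$ is at most $(\log2)/p$. Since $p$ can be arbitrarily large and every open cover is refined by a partition, $T$ has zero entropy.
\end{proof}

This proves theorem \ref{thm:main}(\ref{it:min}).

\section{Disjointness}\label{sec:disj}

For theorem \ref{thm:main}(\ref{it:disj}) we only have to let $M$ grow quickly.

\begin{prop}\label{prop:disj}
For every totally transitive system $(X,S)$ there is a function $M$ such that every $T\in\G_M$ is disjoint from $(X,S)$.
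\end{prop}

\begin{proof}
Let $V_1,V_2,\dots$ be a base of nonempty open sets for $X$. By Baire's theorem some $z\in X$ has a dense forward orbit under every $S^\ell$. For all $j,\ell\geq 1$ and $r\geq 0$ this orbit enters $S^{-r}V_j$. So each of the sets
\[
R_j=\{t\ge0\,:\,S^tz\in V_j\}
\]
meets every progression $\{r,r+\ell,r+2\ell,\dots\}$. For each $\ell$ we can therefore choose finite intervals $I_\ell,I'_\ell$ of nonnegative integers, at distance at least $\ell^2$ from each other, such that for all $j\le\ell$ both $R_j\cap I_\ell$ and $R_j\cap I'_\ell$ meet every residue class modulo $\ell$. Choose $M(\ell)\ge2\ell^2$ with $I_\ell\cup I'_\ell\subseteq[0,M(\ell))$.

Let $T\in\G_M$, let $P$ be good, and let $y\in K$. The $P$-name of $y$ consists of blocks $b^{\ell-1}$, of length $<\ell^2$, separated by runs of $a$'s of length at least $M\ell$. At most one of the blocks meets $[0,M)$, and it cannot meet both $I_\ell$ and $I'_\ell$. So one of these intervals lies inside a run of $a$'s. In that run each atom $A\in P$ occurs at all times in some residue class modulo $\ell$. Hence for each $j\le\ell$ there is a $t$ with $(S^tz,T^ty)\in V_j\times A$.

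Letting the mesh of $P$ tend to $0$, we find that $(z,y)$ has a dense orbit for every $y\in K$. A closed invariant subset of $X\times K$ which projects onto $X$ contains such a point, so it is $X\times K$.
\end{proof}

\section{Mixing and Minimal Self-Joinings}\label{sec:mix}

\subsection{Alignment}

Say that $x$ and $y$ \emph{meet in} a set $C$ if there is a $t\in\Z$ with $T^tx\in C$ and $T^ty\in C$. The following lemma is the reason for the choice \eqref{eq:words}.

\begin{lem}\label{lem:align}
Let $P$ be good for $T$, and suppose that there is an atom in which $x$ and $y$ do not meet. Then $y$ has the same $P$-name as $T^kx$ for some $|k|<\ell^2$.
\end{lem}

\begin{proof}
We claim that for every marker $m$ of $x$ and every marker $m'$ of $y$,
\begin{equation}\label{eq:gap}
|m-m'|\notin[\ell^2,M\ell].
\end{equation}
Suppose not; by symmetry we may assume $m'>m$. Let $i\in\{0,\dots,\ell-1\}$ be the residue of $m'-m$ modulo $\ell$. Since $i(\ell+1)<\ell^2$, we have $m'-m=i(\ell+1)+j\ell$ with $1\le j\le M$. Every marker is preceded by $a^M$ and followed by $b^{\ell-1}a$. So at the time
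\[
m+i(\ell+1)=m'-j\ell
\]
a copy of $a$ or $b$ begins in the name of $x$, and a copy of $a$ begins in the name of $y$. The common prefix of $a$ and $b$ then makes $x$ and $y$ meet in every atom. This contradiction proves \eqref{eq:gap}.

List the markers of $x$ and $y$ in increasing order as $(m_n)_{n\in\Z}$ and $(m'_n)_{n\in\Z}$, with $m'_0$ as close as possible to $m_0$, and put $d_n=m_n-m'_n$. Gaps between markers equal $p$ or $q$, so
\[
|d_0|\le q/2\le M\ell,\qquad d_{n+1}-d_n\in\{0,\pm\ell^3\}.
\]
By \eqref{eq:gap}, $|d_0|<\ell^2$. A step of $\pm\ell^3$ from the value $d_0$ would give a number whose absolute value lies between $\ell^3-\ell^2\ge\ell^2$ and $\ell^3+\ell^2\le M\ell$, which \eqref{eq:gap} forbids. Hence $d_n=d_0$ for all $n\in\Z$. Thus $y$ and $T^{d_0}x$ have the same markers, and the markers determine the name because $p\neq q$.
\end{proof}

\begin{prop}\label{prop:key}
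Let $T\in\G_M$ and let $C$ be a nonempty clopen set. There is an $L$ such that any two points $x,y$ which do not meet in $C$ satisfy $y=T^kx$ for some $|k|<L$.
\end{prop}

\begin{proof}
We may assume $C\neq K$. Take good partitions $P_1,P_2,\dots$ with mesh tending to $0$, such that $C$ is a union of atoms of each. Let $L$ be the value of $\ell^2$ for $P_1$.

If $x,y$ do not meet in $C$, lemma \ref{lem:align} gives integers $k_n$, with $|k_1|<L$, such that $y$ and $T^{k_n}x$ have the same $P_n$-name. In particular
\[
1_C(T^{t+k_n}x)=1_C(T^ty)=1_C(T^{t+k_1}x)\qquad(t\in\Z).
\]
The orbit of $x$ is dense, so the nonconstant continuous function $1_C$ is invariant under $T^{k_n-k_1}$. By total transitivity $k_n=k_1$. Therefore $y$ and $T^{k_1}x$ lie in the same atom of every $P_n$, and they are equal.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of theorem \ref{thm:main}(\ref{it:wm})--(\ref{it:msj})]
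Let $T\in\G_M$ and let $U,V$ be nonempty clopen sets. Choose $j$ with $C=U\cap T^{-j}V\ne\emptyset$, and let $L$ be given by proposition \ref{prop:key}.

\emph{Mixing.} Let $|n|\ge L$ and $x\in K$. Being minimal, $T$ has no periodic points, so $T^nx\ne T^kx$ for $|k|<L$. Hence $x$ and $T^nx$ meet in $C$, which gives $U\cap T^{-n-j}V\neq\emptyset$. Thus $T$ is strongly mixing, proving (\ref{it:sm}). Strong mixing implies weak mixing, which is a $G_\delta$ condition by section \ref{sub:top}, so (\ref{it:wm}) follows.

\emph{Minimal self-joinings.} If $y$ is not on the orbit of $x$, then neither is $T^{-j}y$. Hence $x$ and $T^{-j}y$ meet in $C$, so the orbit of $(x,y)$ enters $U\times V$. As $U,V$ were arbitrary, this orbit is dense.

\emph{Primeness.} Let $\pi$ be a factor map with $\pi x=\pi y$ and $x\ne y$, so that $\pi T^tx=\pi T^ty$ for all $t$. If $(x,y)$ has a dense orbit, then $\pi$ is constant. Otherwise $y=T^kx$ with $k\neq0$. Then $\pi\circ T^k=\pi$ on the dense orbit of $x$, hence everywhere, and again $\pi$ is constant.

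\emph{Semi-simplicity.} This term is not defined in \cite{Hoch}. By analogy with ergodic theory, we take it to mean that each orbit closure in $K\times K$ is a weakly mixing extension of either coordinate, that is, its fibre product with itself over that coordinate is transitive. Here the orbit closure is the graph of a power of $T$ or all of $K\times K$. The fibre product is accordingly isomorphic to $K$ or $K^3$, and both are transitive since $T$ is strongly mixing. (In its other common sense, that the space is a union of minimal sets, semi-simplicity follows from proposition \ref{prop:min}.)
\end{proof}

This completes the proof of theorem \ref{thm:main}.

\section{The correspondence theorem}\label{sec:corr}

Let $\all_{\mathbf C}\subseteq\all$ be the set of Cantor systems. It is a $G_\delta$: a nonempty compact metric space is a Cantor set exactly when, for each $n$, it splits into finitely many clopen pieces of diameter $<1/n$ with at least two points each, and for fixed $n$ this is an open condition.

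Let $\E$ be the space of continuous injections $\varphi:K\to Q^{\Z}$ with $\sigma\varphi(K)=\varphi(K)$, in the uniform topology. Injectivity is a $G_\delta$ condition and invariance a closed one, so $\E$ is Polish. Define
\[
\alpha:\E\to\HH,\quad\alpha(\varphi)=\varphi^{-1}\sigma\varphi,
\qquad\qquad
\beta:\E\to\all_{\mathbf C},\quad\beta(\varphi)=\varphi(K).
\]
The systems $\alpha(\varphi)$ and $\beta(\varphi)$ are isomorphic via $\varphi$.

\begin{lem}\label{lem:open}
The maps $\alpha$ and $\beta$ are continuous, open and onto.
\end{lem}

\begin{proof}
Clearly $\beta$ is continuous and onto. Given $\varphi$ and $\varepsilon>0$, choose a partition $\{A_i\}$ of $K$ and disjoint open sets $W_i\supseteq\varphi(A_i)$ of diameter $<\varepsilon$. Every $Y\in\all_{\mathbf C}$ near $\varphi(K)$ lies in $\bigcup W_i$ and meets each $W_i$. Mapping each $A_i$ homeomorphically onto the Cantor set $Y\cap W_i$ gives an element of $\beta^{-1}(Y)$ within $\varepsilon$ of $\varphi$. So $\beta$ is open.

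Let $\varphi_n\to\varphi$ in $\E$, and put $T_n=\alpha(\varphi_n)$ and $T=\alpha(\varphi)$. Then $\varphi_nT_n=\sigma\varphi_n\to\sigma\varphi=\varphi T$ uniformly, hence $\varphi T_n\to\varphi T$ uniformly. As $\varphi^{-1}$ is uniformly continuous, $T_n\to T$. So $\alpha$ is continuous.

For continuous $f:K\to Q$ and $T\in\HH$ put $f^*_T(x)=(f(T^nx))_{n\in\Z}$. This map depends continuously on $(f,T)$. If $f$ is injective, then $f_T^*\in\E$ and $\alpha(f_T^*)=T$, so $\alpha$ is onto. Now let $W\subseteq\E$ be open, $\varphi\in W$ and $T=\alpha(\varphi)$. Then $\varphi=f^*_T$, where $f(x)=\varphi(x)(0)$. Replacing a distant coordinate of $f$ by an embedding $K\to[0,1]$ gives an injective $g$ with $g^*_T\in W$. For all $S$ near $T$ we have $g_S^*\in W$, so $S\in\alpha(W)$. Thus $\alpha$ is open.
\end{proof}

The next fact is standard; compare the appendix of \cite{MT}.

\begin{lem}\label{lem:cat}
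Let $\gamma:Z\to Y$ be a continuous open surjection of Polish spaces. A set $A\subseteq Y$ is dense, or residual, if and only if $\gamma^{-1}A$ is.
\end{lem}

\begin{proof}
The claim about density is immediate, and it implies that preimages of residual sets are residual. Conversely, let $\gamma^{-1}A$ contain a dense $G_\delta$ set $D$. Then $\gamma D\subseteq A$ is analytic, so it has the Baire property \cite[Theorem 21.6]{Kec}. If it were not residual, it would be meagre in some nonempty open set $W$. Then $D$ would be meagre in the nonempty open set $\gamma^{-1}W$, which is impossible.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:corr}]
For any property $\mathbf R$ put $\E_{\mathbf R}=\alpha^{-1}(\HH_{\mathbf R})=\beta^{-1}(\all_{\mathbf R}\cap\all_{\mathbf C})$. An open map remains open when restricted to the full preimage of a subspace. So lemma \ref{lem:cat} applies to both of the maps
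\[
\HH_{\mathbf P}\xleftarrow{\ \alpha\ }\E_{\mathbf P}\xrightarrow{\ \beta\ }\all_{\mathbf P}\cap\all_{\mathbf C}.
\]
Passing through $\E_{\mathbf Q}$, we see that $\HH_{\mathbf Q}$ is residual, or dense, in $\HH_{\mathbf P}$ exactly when $\all_{\mathbf Q}\cap\all_{\mathbf C}$ is so in $\all_{\mathbf P}\cap\all_{\mathbf C}$. The last space is a dense $G_\delta$ in $\all_{\mathbf P}$, and both assertions follow.
\end{proof}

\section{Closing Comments}

The proof of proposition \ref{prop:disj} uses only an arithmetic property of the sets $R_j$. It therefore shows that if $R\subseteq\N$ meets every infinite arithmetic progression, then for a generic $T\in\HTT$ the set $\{T^ty:t\in R\}$ is dense for every $y\in K$.

The alignment lemma also explains why strong mixing is generic here although it is not in ergodic theory. Topological mixing needs only one coincidence at each lag, and the blocks $b^{\ell-1}$ supply one however rarely they occur. To an invariant measure these blocks are negligible.

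\end{document}
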